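# Tight Runtime Bounds for the (1+1) EA on Minimum Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (1+1) evolutionary algorithm (EA) is the basic model of a mutation-based search heuristic, and the minimum spanning tree (MST) problem is its standard combinatorial benchmark. On graphs with $n$ vertices and $m$ edges, Neumann and Wegener (TCS 2007) proved the expected runtime bound $O(m^2(\log n+\log w_{\max}))$ and a worst-case lower bound $\Omega(m^2\log n)$. It has remained open whether $O(m^2\log n)$ holds for all weights.

We show that it does not. We construct simple graphs on which the algorithm, started from a uniformly random point, needs $m^{5/2}/(\log m)^{O(1)}$ steps with probability $1-o(1)$. This matches the upper bound $O(m^{5/2})$ of Witt (GECCO 2014) up to logarithmic factors. More generally, we determine the worst case, up to such factors, in terms of the largest weight and the length of the longest cycle. In our graphs, the repair of a single damaging mutation is a randomized divide-and-conquer process. We analyze it with the exponential supermartingale method for probabilistic recurrence relations.

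## 1 Introduction

Runtime analysis asks how long a randomized search heuristic takes to solve a given problem. Its standard subject is the (1+1) EA, which flips each bit of the current solution independently and keeps the result unless it is worse. A mutation can therefore pay for a harmful change with a larger improvement elsewhere. For linear functions this is known to cost only a constant factor, whatever the weights are [2,5].

We study the same question for minimum spanning trees. There are three main upper bounds on the expected runtime. First, Neumann and Wegener [8] proved $O(m^2(\log n+\log w_{\max}))$, where $w_{\max}$ is the largest weight. Second, Reichel and Skutella [9] obtained the weight-independent bound $O(m^3\log n)$. Third, Witt [11] improved this to $O(m^2(\sqrt{c(G)}+\log n))$, where $c(G)$ is the length of a longest cycle. To our knowledge, the best lower bound is still the $\Omega(m^2\log n)$ of [8]. Local search that flips at most two bits meets this bound for all weights [9]. Whether the (1+1) EA also meets it has been open since [8].

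Our contributions are as follows.

- We answer the question negatively. The worst-case expected runtime on graphs with $m$ edges is $m^{5/2}$ up to logarithmic factors. The (1+1) EA is thus polynomially slower than two-bit local search on this problem.
- We show that the bounds of [8] and [11] are both tight up to logarithmic factors. The worst case is governed by $m^2\min\{\sqrt{c(G)},\log w_{\max}\}$.
- We construct a graph in which one damaging mutation leads to almost linearly many slow repairs. Its analysis uses the method of Sun, Fu, Chatterjee and Goharshady [10], which gives each pending recursive call a budget and checks a one-step inequality for the exponential of the total budget.

Our result is asymptotic. The logarithmic factors are large, and we have not optimized them. We use the usual fitness function that penalizes both extra components and extra edges, and we make no claim about other fitness functions.

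## 2 Preliminaries

### 2.1 The Algorithm and the Result

Let $G$ be a connected graph with $m$ edges and positive integer weights $w$. A search point is an edge set $X$. Its fitness is the triple

$$(\text{number of components of }X,\ |X|,\ w(X)),$$

which is minimized lexicographically. This is the order induced by the penalty function of [8].

The (1+1) EA starts from a uniformly random $X$. In each step it flips every edge independently with probability $1/m$ and accepts the result unless its fitness is worse. Once $X$ is a spanning tree, it accepts exactly the spanning trees of no larger weight. Let $T$ be the number of steps until $X$ is an MST. The known upper bounds [8,11] together give

$$\mathbb E[T]=O\Big(m^2\big(\min\{\sqrt{c(G)},\ \log w_{\max}\}+\log n\big)\Big).\tag{1}$$

Throughout, $K:=\lceil\ln^2m\rceil$ and $m$ is sufficiently large.

**Theorem 1.** *Let $\ell\le m/4$ be even, and let $L$ be an integer with $1\le L\le\sqrt\ell/K^{40}$. There is a connected simple graph $G$ with $m$ edges, $c(G)\le2\ell$ and $w_{\max}=2m^{L+2}$ such that*

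$$\Pr\big[T\ge Lm^2/(2K^5)\big]=1-o(1).$$

*The error term is uniform in $\ell$ and $L$.*

**Corollary 2.** *The maximum of $\mathbb E[T]$ over weighted graphs with $m$ edges is $\Omega(m^{5/2}/\ln^{90}m)$ and $O(m^{5/2})$. More generally, let $c\le m$ and $\mu:=\min\{\sqrt c,\ln\bar w\}\ge K^{41}$. Over graphs with $m$ edges, $c(G)\le c$ and $w_{\max}\le\bar w$, the maximum is $\Omega(m^2\mu/\ln^{90}m)$ and $O(m^2\mu)$.*

*Proof.* The upper bounds follow from (1). For the lower bounds, take $\ell=2\lfloor c/8\rfloor$ and the largest $L\le\sqrt\ell/K^{40}$ with $2m^{L+2}\le\bar w$. Then $L=\Omega(\mu/K^{40})$. The first statement is the case $c=m$, $\bar w=\infty$. ∎

### 2.2 Exchanges and Rates

For a spanning tree $S$ and an edge $x\notin S$, the *cycle of $x$* is the unique cycle in $S+x$. An *exchange* is a pair $(x,y)$ with $y\in S$ on the cycle of $x$. It is *improving* if $x$ is lighter than $y$. We use Brualdi's theorem [1]: for any spanning trees $S,S'$ there is a bijection between $S'\setminus S$ and $S\setminus S'$ whose pairs are all exchanges of $S$.

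We measure time in units of $m^2$ steps and ignore rounding to whole steps. The *rate* of an event is $m^2$ times its probability in the next step, conditioned on the entire past. Summing over steps gives two facts.

- If an event has rate at least (at most) $\rho$ whenever some condition holds, then its expected number of occurrences under that condition is at least (at most) $\rho$ times the expected time for which the condition holds.
- Suppose that throughout a waiting period, the rate of a bad event is at most $\delta$ times the rate of an event that ends the period. Then the bad event occurs in that period with probability at most $\delta$.

## 3 Tail Bounds via Exponential Supermartingales

The following lemma is the principle behind [10, Theorem 2], in the form we need.

**Lemma 3.** *Let $\theta>0$. Let the costs $c_k$ and potentials $\Phi_k$ be nonnegative and adapted to a filtration $(\mathcal F_k)$, with $\Phi_0$ constant. Suppose that $\mathbb E[\exp(\theta c_{k+1})\Phi_{k+1}\mid\mathcal F_k]\le\Phi_k$ for all $k$. Then*

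$$\Pr[c_1+\dots+c_k\ge\kappa\text{ and }\Phi_k\ge1]\le\Phi_0\exp(-\theta\kappa).$$

*Proof.* The process $\exp(\theta(c_1+\dots+c_k))\Phi_k$ is a nonnegative supermartingale. Apply Markov's inequality. ∎

Our main application is a recursion that may lose some of its calls. Each call has a positive *size* and a nonnegative integer *level*. Calls of level $0$ are complete, and the others are pending. A step either aborts the process or changes at most one pending call, in one of two ways. The call may be *split* into one or two calls of smaller level and the same total size, or it may be *lost*.

**Lemma 4.** *Start with one call of size $N$ and level $\lambda$. Suppose that in every step, the conditional probability of losing a given pending call is at most $\delta$ times that of splitting it, where $16\mathrm e^8\delta\le1$. For any fixed number of steps, the probability that no abort occurs and calls of total size at least $N/4$ are lost is at most $\exp(-2+16\mathrm e^8\delta\lambda)$.*

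*Proof.* Put $\theta=8/N$ and $b=2\mathrm e^8\delta$. Give each pending call the budget $b\cdot\text{size}\cdot\text{level}$. Let $\Phi$ be $\exp(\theta\cdot\text{total budget})$ before an abort and $0$ afterwards. The cost of a step is the size lost in it.

Consider a pending call and put $x=\theta\cdot\text{size}\le8$. Splitting it multiplies $\exp(\theta\cdot\text{cost})\Phi$ by at most $\mathrm e^{-bx}$, and losing it multiplies this quantity by at most $\mathrm e^x$. Since $bx\le1$,

$$\delta(\mathrm e^x-1)\le\delta\mathrm e^8x=bx/2\le1-\mathrm e^{-bx}.$$

Summing over the pending calls verifies the hypothesis of Lemma 3. Finally, $\Phi_0=\exp(8b\lambda)$ and $\theta N/4=2$. ∎

## 4 The Construction

We first describe the idea informally. The graph contains $L$ modules of decreasing weight. Damage at the entrance of a module spreads to about $N$ leaves, which are then repaired slowly. Each repair damages the next module with probability about $N\ell/m^2$. For $N\approx m/\sqrt\ell$, the damage therefore travels from module to module, with a delay of about $m^2$ steps each time. There is room for $m/N\approx\sqrt\ell$ modules.

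Let $N=2^h$ satisfy $K^4m/\sqrt\ell\le N<2K^4m/\sqrt\ell$. Let $Q$ be an even integer in $[\sqrt\ell/2,\sqrt\ell]$. Then

$$LN\le2m/K^{36},\qquad N^2\ell\ge K^8m^2,\qquad K^{40}\le LK^{40}\le2Q,\qquad h=o(K).\tag{2}$$

### 4.1 The Skeleton

The *skeleton* is a multigraph with two special vertices $s,t$, two edges $p_0,p_1$ between them, and modules $1,\dots,L$.

A module contains a complete binary tree of height $h$ with root $o$. We write $v'$ and $v''$ for the children of an inner vertex $v$. The edges of the module are:

- a *spoke* $f_v$ from each tree vertex $v$ to $t$;
- a second spoke $z_v$ from each leaf $v$ to $t$;
- an edge $e_v$ from each $v\ne o$ to its parent;
- an edge $e_o$ from $o$ to a *gate vertex*, and an edge $g$ from the gate vertex to $s$.

Define lists of edges recursively by

$$B(v)=(z_v,f_v,e_v)\ \text{ for a leaf},\qquad B(v)=(f_v,B(v''),B(v'),e_v)\ \text{ for an inner vertex}.$$

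The *rank* of an edge is its position in the list $(B(o),g)$. Ranks are less than $5N<m$. An edge of rank $r$ in module $j$ has weight $r\,m^{L-j+1}$. The edges $p_0,p_1$ have weights $1,2$. All skeleton weights are distinct, and module $1$ is the heaviest. We write $H$ for the subgraph with edge set $B(o)\setminus\{e_o\}$.

Each skeleton edge $x$ has an *on-multiplicity* $a_x^+$ and an even *off-multiplicity* $a_x^-$.

| $x$ | $p_0$ | $p_1$ | $g$ | $e_o$ | $e_{v'}$ | $e_{v''}$ | $f_v$ | $z_v$ |
|---|---|---|---|---|---|---|---|---|
| $a_x^+$ | $1$ | $Q$ | $N$ | $K^7$ | $K^{14}$ | $K^{13}$ | $K^{12}$ | $1$ |
| $a_x^-$ | $\ell$ | $Q$ | $2$ | $2K$ | $2K$ | $2K$ | $2K^2$ | $2K^2$ |

Deleting $t$ from the skeleton leaves a tree of height $h+2$ rooted at $s$. Every skeleton cycle thus consists of two edges at $t$ and at most $2(h+2)$ other edges. Hence

$$\text{the off-multiplicities of the module edges on any cycle sum to at most }K^3.\tag{3}$$

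Put $R:=m/K^{18}$. We have $\sum_xa_x^+\le5LNK^{14}+Q+1$, so (2) gives

$$K^3\sum_xa_x^++Q+N\le R.\tag{4}$$

### 4.2 The Graph

Replace each skeleton edge $x$ by a chain of $a_x^-/2$ *bundles* in series. Each bundle consists of $a_x^+$ internally disjoint paths of length two. All $a_x^+a_x^-$ edges of this gadget get the weight of $x$.

Next attach $N$ *seed cycles* of length $K$ at $t$. In each of them, one *heavy* edge has weight $2m^{L+2}$ and the others have weight $m^{L+2}$.

So far we have used at most $2\ell+7LNK^{15}+NK<m$ edges. Add pendant edges of weight $1$ at $t$ until there are exactly $m$. The resulting graph $G$ is simple, and $c(G)\le\ell+Q+K^3\le2\ell$ by (3). Each seed edge is heavier than all non-seed edges together.

Let $X$ be a spanning tree of $G$. In each gadget, every path of length two has at least one edge in $X$, and every bundle has at most one complete path. At most one bundle has no complete path. Call $x$ *present* if all its bundles have a complete path.

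The present edges form a spanning tree $S$ of the skeleton. A present gadget contains exactly one more edge of $X$ than an absent one. So the non-seed weight of $X$ is $w(S)$ plus a constant.

If $x$ is present, its *critical edges* are the $a_x^-$ edges on its complete paths. If $x$ is absent, they are the $a_x^+$ missing edges of its broken bundle. The status of $x$ can change only if a critical edge is flipped, and flipping exactly one edge of the gadget, a critical one, does change it.

A seed cycle is *bad* if its heavy edge is in $X$. Making it good is a *seed repair*, which requires two specific edges to be flipped.

### 4.3 Transition Rates

Fix a Brualdi bijection for every ordered pair of skeleton trees. An accepted step *contains* the exchanges in the bijection between its old and new skeleton trees.

**Lemma 5.** *Let $X$ be a spanning tree, and let $(x,y)$ be an exchange of $S$.*

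*(a) The step contains $(x,y)$ at rate at most $a_x^+a_y^-$.*

*(b) If $(x,y)$ is improving, it is performed with no other change at rate at least $a_x^+a_y^-/3$.*

*(c) The step contains $(x,y)$ together with another improving exchange or a seed repair at rate at most $a_x^+a_y^-R/m^2$. In particular, this bounds the rate of every non-improving exchange.*

*Proof.* For (a), a critical edge of $x$ and a critical edge of $y$ must both be flipped. For (b), each such pair is the only pair flipped with probability at least $1/(3m^2)$.

For (c), consider the sum of $a_u^+a_v^-$ over all improving exchanges $(u,v)$. Exchanges with $v$ in a module contribute at most $K^3\sum_ua_u^+$ by (3). The only other improving exchange is $(p_0,p_1)$, which contributes $Q$. The seed repairs contribute at most $N$. By (4), the total is at most $R$. Disjoint exchanges involve disjoint sets of critical edges, so (c) follows from a union bound. Finally, an accepted step that contains a non-improving exchange must reduce the weight somewhere else. ∎

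## 5 Analysis of the Runtime

Until Section 5.4, the current search point is an arbitrary spanning tree. Every estimate is uniform over this tree, so it can be applied at any stopping time.

### 5.1 The Gates and the Token

The gate vertex has degree two, so each module is in exactly one of three states. It is *locked* if $e_o\notin S$, *armed* if $g\notin S$, and *engaged* if both edges are in $S$.

The *token* is the last edge on the path from $s$ to $t$ in $S$. It is *at home* if it is $p_0$. Otherwise it is $p_1$ or a spoke of an engaged module.

For an engaged module, let $A$ be the total on-multiplicity of the absent edges that are lighter than $e_o$ and whose cycle contains $e_o$. These cycles also contain $g$.

An exchange is *internal* to a module if both of its edges belong to that module. A step is *irregular* for the module if it contains two internal exchanges or a non-improving internal exchange. Otherwise it is *regular*.

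**Lemma 6.** *The following hold for every module.*

*(a) Irregular steps have rate at most $K^{-36}$.*

*(b) The edge $e_o$ is added at rate at most $2K^{10}$, and each $z_v$ is added at rate at most $2K^3$.*

*(c) If the module is engaged, then $A\ge K^{12}$. The edge $e_o$ is removed at rate at least $2KA/3$, and $g$ is removed at rate at most $3A$.*

*Proof.* (a) By (3) and (4), the products $a_x^+a_y^-$ of the internal exchanges sum to at most $R$. Lemma 5(c) gives the bound $R^2/m^2=K^{-36}$.

(b) Let $x$ be a module edge. Exchanges $(x,y)$ with $y$ in a module have total rate at most $a_x^+K^3$. At most one of $p_0,p_1$ is present, and exchanging it for $x$ is non-improving. This adds at most $a_x^+\ell R/m^2\le a_x^+$.

(c) If the token lies in the module, then $p_1$ is counted in $A$. Otherwise $f_o$ is counted. Both have on-multiplicity at least $K^{12}$. The rate for $e_o$ follows from Lemma 5(b). Exchanges that remove $g$ and add an edge counted in $A$ have total rate at most $2A$. Every other exchange that removes $g$ adds an edge of a heavier module. By Lemma 5(c) and (4), these have total rate at most $2R^2/m^2\le A$. ∎

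All modules share the edge $p_0$. The next lemma shows that it is nevertheless almost always available. Its proof is in Appendix A.

**Lemma 7.** *In a period of length $1$, the expected time that the token spends away from home is $O(K^{-18})$.*

### 5.2 The Recursion Inside a Module

A module is *settled* if every vertex of its binary tree has a spoke in $S$. In that case $S$ contains no $e_v$ with $v\ne o$. A *leaf repair* is an exchange $(z_v,f_v)$. In a settled module, the leaf repairs are the only improving exchanges that add an edge of $H$.

A leaf $v$ is *charged* if $z_v\notin S$. A module is *charged* if at least $N/2$ of its leaves are charged.

A step of a locked module is *quiet* if it is regular and does not add $e_o$. While the module is locked, $S\cap H$ is a spanning tree of $H$, and no cycle of an edge outside the module enters it. A quiet step therefore leaves $S\cap H$ unchanged or performs one improving exchange inside $H$.

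**Lemma 8.** *Suppose that a module is locked. With probability $1-o(1)$, all steps during the next $K^{-11}$ time units are quiet, and the module is settled at the end.*

*Proof.* By Lemma 6, a non-quiet step occurs with probability $O(1/K)$.

Let $r$ be the rank function, modified by setting $r(z_v):=r(f_v)$. Put $\Psi:=r(S\cap H)-\sum_vr(f_v)$. Improving exchanges do not increase $\Psi$.

If $v$ has no spoke in $S$, then the cycle of $f_v$ contains $e_v$, $e_{v'}$ or $e_{v''}$, and these all have larger rank. So the trees that minimize $r$ are exactly the settled ones. Hence $\Psi=0$ if the module is settled, and $1\le\Psi\le m^2$ otherwise.

Let $S^*$ consist of the edges $z_v\in S$ and the spokes $f_v$ of all other vertices. Apply Brualdi's theorem to $S\cap H$ and $S^*$. This gives exchanges that each add some $f_v$ and whose decreases in $\Psi$ sum to $\Psi$. Those with a positive decrease are improving, and each has rate at least $K^{12}$ by Lemma 5(b).

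Let $\Phi$ equal $\Psi$ as long as all steps are quiet, and $0$ afterwards. We have shown that $\mathbb E[\Phi_{k+1}\mid\mathcal F_k]\le(1-\theta)\Phi_k$ for $\theta=K^{12}/m^2$. Apply Lemma 3 with unit costs. The probability that all steps are quiet and the module is unsettled at the end is at most $m^2\exp(-K)=o(1)$. ∎

We next show that a particular defect at the root spreads to most of the leaves.

**Lemma 9.** *Suppose that a module is locked, that $e_{o'}$ is the only edge of the form $e_v$ of the module in $S$, and that $f_o\notin S$. After $K^{-11}$ time units, the module is charged with probability at least $3/4$.*

*Proof.* We follow the module until its first non-quiet step, which we treat as an abort.

*Separating the subtrees.* Let $P(u)$ be the path from $u$ to $t$ in $S$. If $u$ is an inner vertex and $e_u\notin S$, then $P(u)$ lies entirely in one of the three parts $\{f_u\}$, $B(u'')$, $B(u')$. These parts are listed in order of increasing weight.

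Call the root *sealed*. Call a child $v$ of $u$ *released* if $u$ is sealed and $P(u)$ lies in a part lighter than $B(v)$. Call $v$ *sealed* if it is released and $e_v\notin S$.

Quiet steps preserve both properties, by induction on the depth. Indeed, suppose that $u$ stays sealed. An exchange that changes $P(u)$ removes an edge of the old path and adds an edge of the new one. As it is improving, it cannot move $P(u)$ to a heavier part. So a released child $v$ stays released. If $e_v\notin S$, then $e_v$ is the heaviest edge on its cycle and cannot be added.

Moreover, if $v$ is released, every improving exchange that uses an edge of $B(v)$ lies entirely in $B(v)$. The cycle of an edge outside $B(v)$ avoids $B(v)$, because $P(u)$ does. The cycle of an edge in $B(v)$ leaves $B(v)$ only along $P(u)$, whose edges are lighter.

*The calls.* Let $v$ have height $k$ and no spoke in $S$. We define three types of call at $v$.

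- Type I has size $2^k$ and level $3k$. Here $v$ is released, $e_v\in S$, and $e_u\notin S$ for all $u$ strictly below $v$.
- Type II has size $2^k$ and level $3k-1$. Here $v$ is sealed, and $e_{v'}$ is the only $e_u\in S$ with $u$ strictly below $v$.
- Type III has size $2^{k-1}$ and level $3k-2$. Here $v$ is sealed, $e_{v''}\in S$, the vertex $v''$ has a spoke in $S$, and $e_u\notin S$ for all $u$ strictly below $v''$.

The *territory* of a call is $B(v)$ for types I and II, and $B(v'')\cup\{f_v\}$ for type III. A type I call at a leaf has level $0$, and that leaf is charged.

Leaf repairs do not affect any pending call. The table lists all other improving exchanges $(x,y)$ of quiet steps that use an edge of its territory. Here $\mathrm{sp}(u)$ denotes the spoke of $u$ in $S$.

| Type | Choices for $x$ | Choices for $y$ | Preferred exchange | Resulting calls |
|---|---|---|---|---|
| I | $e_{v'},\ e_{v''},\ f_v$ | $e_v$ | $(e_{v'},e_v)$ | II at $v$ |
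| II | $e_{v''},\ f_v$ | $\mathrm{sp}(v'),\ e_{v'}$ | $(e_{v''},\mathrm{sp}(v'))$ | I at $v'$, III at $v$ |
| III | $f_v$ | $\mathrm{sp}(v''),\ e_{v''}$ | $(f_v,\mathrm{sp}(v''))$ | I at $v''$ |

The list is complete for the following reasons. Any deeper absent edge $e_u$ of the territory forms a triangle with two lighter spokes. Exchanges across the boundary of $B(v)$ were excluded above. In type III, an edge of $B(v')$ is heavier than every edge of the territory.

The preferred exchange splits the call. We declare the call lost if any other listed exchange occurs. Pending calls have disjoint territories, so a quiet step changes at most one of them.

In each row, the products $a_x^+a_y^-$ of the other exchanges sum to at most $3/K$ times the product of the preferred one. By Lemma 5, the hypothesis of Lemma 4 holds with $\delta=9/K$.

*Conclusion.* Initially there is one call, of type II at $o$, with size $N$ and level $3h-1=o(K)$. By Lemmas 4 and 8, the following hold with probability at least $1-\mathrm e^{-2}-o(1)$: no abort occurs, the lost size is below $N/4$, and the module is settled at the end.

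A settled module has no pending call. So at least $3N/4$ leaves were charged at some time. By Lemma 6(b), the expected number of additions of edges $z_v$ during the period is at most $2NK^{-8}$. With probability $1-o(1)$, there are fewer than $N/4$ of them. ∎

### 5.3 Passing the Damage On

Module $j\ge2$ is *supplied* if module $j-1$ has at least $N/4$ charged leaves. Module $1$ is supplied if at least $N/4$ seed cycles are bad.

**Proposition 10.** *Start from any spanning tree. With probability at least $1/2$, there is a moment within the next $K^{-6}$ time units at which module $j$ is charged or is not supplied.*

*Proof.* Stop the process when the supply fails or the time runs out. By Lemma 6(a), an irregular step for module $j$ occurs with probability $o(1)$. We count such a step as a failure.

We first bound the time for which the module stays armed. Suppose that it is armed and supplied, and that the token is at home. Then $(g,p_0)$ is an exchange.

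For each charged leaf $v$ of module $j-1$, the cycle of $z_v$ contains $f_v$ or $e_v$. This gives an improving exchange that gains at least $m^{L-j+2}>w(g)$. Performing it together with $(g,p_0)$ yields a lighter spanning tree. For $j=1$, use a seed repair instead. Counting mutations that flip exactly four edges and using (2), we find that $g$ is added at rate at least

$$\frac N4\cdot\frac{N\ell}{3m^2}\ge\frac{K^8}{12}.$$

Together with Lemma 7, this shows that an armed period has expected length $O(K^{-8})$.

We now follow the module through six phases.

*Phase 1: locking.* If the module is armed, wait until $g$ is added. If it is engaged, wait until $e_o$ or $g$ is removed. By Lemma 6(c), the second wait has expected length $O(K^{-12})$, and it ends with the removal of $e_o$ with probability $1-O(1/K)$. The module is then locked.

*Phase 2: settling.* Wait for $K^{-11}$ time units. By Lemma 8, the module is then locked and settled with probability $1-o(1)$.

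*Phase 3: engaging.* Wait until $e_o$ is added. The improving exchange $(e_o,g)$ has rate at least $2K^7/3$, so this takes expected time $O(K^{-7})$. If the module is now armed, wait until $g$ is added.

During this phase, regular steps change $S\cap H$ only by leaf repairs. This is because $(e_o,f_o)$ and $(g,f_o)$ are non-improving internal exchanges. The exchange $(g,e_o)$ is excluded for the same reason. The phase therefore ends with the module engaged and settled, and the token is $f_o$.

*Phase 4: releasing the token.* Wait until one of $f_o,e_o,g$ is removed. Until then, only leaf repairs change the module. Every edge counted in $A$ lies outside the module and is lighter than $f_o$, and its cycle contains all three edges.

Thus $f_o$ is removed at rate at least $2K^2A/3$. One of $e_o,g$ is removed at rate at most $(2K+2)(A+R^2/m^2)$, where the second term covers exchanges that add a heavier edge. The phase has expected length $O(K^{-12})$. With probability $1-O(1/K)$, it removes $f_o$ and neither of the other two edges.

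*Phase 5: starting the recursion.* Now $g,e_o\in S$, the root has no spoke, and every other vertex of the binary tree has one. Apart from leaf repairs, a regular step can change the module only through an exchange $(x,y)$ with $x\in\{e_{o'},e_{o''},f_o\}$. These three edges have total on-multiplicity at most $2K^{14}$.

The exchange $(e_{o'},e_o)$ has rate at least $2K^{15}/3$. The other exchanges with $y\in\{e_o,g\}$ have total rate $O(K^{14})$. By Lemma 5(c), so do those with $y\in\{p_0,p_1\}$.

In the remaining case, $y$ lies in another module, which must hold the token. By (3), these exchanges have total rate at most $2K^{17}$, and they are possible only while the token is away from home. By Lemma 7, one of them occurs with probability $O(1/K)$.

The phase has expected length $O(K^{-15})$. With probability $1-O(1/K)$, it ends in the state assumed in Lemma 9.

*Phase 6: spreading.* Wait for $K^{-11}$ time units. By Lemma 9, the module is then charged with probability at least $3/4$.

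The phases have total expected length $O(K^{-7})$. By Markov's inequality, the time runs out with probability $O(1/K)$. The probability in the statement is thus at least $3/4-o(1)$. ∎

**Lemma 11.** *If module $j-1\ge1$ is charged, then module $j$ is supplied throughout the next $K^{-5}$ time units with probability $1-m^{-\omega(1)}$.*

*Proof.* Give a step cost $1$ if it adds some $z_v$ of module $j-1$, and cost $0$ otherwise. By Lemma 6(b), steps of cost $1$ have rate at most $2NK^3$. Apply Lemma 3 with $\theta=\ln2$ and $\Phi_k=\exp(2NK^3(K^{-5}-k/m^2))$. At least $N/(4K)$ such steps occur with probability at most

$$\exp(2N/K^2)\,2^{-N/(4K)}=m^{-\omega(1)}.$$

The probability that some step of the period flips at least $K$ edges is at most $m^2/K!=m^{-\omega(1)}$. If neither event occurs, fewer than $N/4$ leaves lose their charge. ∎

### 5.4 Proof of the Main Theorem

It remains to handle the random start. The following lemma is proved in Appendix B.

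**Lemma 12.** *Let $\sigma_0$ be the first time at which $X$ is a spanning tree. With probability $1-o(1)$, module $1$ is supplied throughout $[\sigma_0,\sigma_0+K^{-5}]$.*

*Proof of Theorem 1.* For $j=1,\dots,L$, let $\sigma_j$ be the first time at or after $\sigma_{j-1}+K^{-5}/2$ at which module $j$ is charged. Put $\sigma_j=\infty$ if there is no such time.

Suppose that $\sigma_{j-1}<\infty$. The interval $[\sigma_{j-1}+K^{-5}/2,\ \sigma_{j-1}+K^{-5}]$ contains $\lfloor K/2\rfloor$ consecutive periods of length $K^{-6}$. Apply Proposition 10 to each of them. Except with probability $2^{-\lfloor K/2\rfloor}=m^{-\omega(1)}$, module $j$ is charged or is not supplied at some moment of this interval.

The supply fails with probability $o(1)$ for $j=1$, by Lemma 12. It fails with probability $m^{-\omega(1)}$ for each $j\ge2$, by Lemma 11. A union bound gives $\Pr[\sigma_L<\infty]=1-o(1)$.

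At time $\sigma_L$ there is a charged leaf, and hence an improving exchange. The fitness never gets worse, so no MST has been found by then. Therefore $T\ge m^2\sigma_L\ge Lm^2/(2K^5)$. ∎

## 6 Related Work

**Spanning trees.** The closest work is that of Neumann and Wegener [8], Reichel and Skutella [9], and Witt [11]. We use their upper bounds only for comparison and in Corollary 2. The lower bound of [8] comes from many independent triangles, each of which waits for one specific exchange. Our seed cycles and leaves are slow for the same reason. The additional polynomial factor arises because defects are created again, in one module after another.

**Drift analysis.** Lemma 8 is an instance of multiplicative drift [4] with the tail bound of Doerr and Goldberg [2]. For linear functions, adaptive potentials show that the damage accompanying improvements is harmless [2]. By Theorem 1, no potential can establish the corresponding statement for spanning trees.

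**Probabilistic recurrences.** Sun et al. [10] prove exponential tail bounds for recursive procedures by summing a budget over the pending calls and choosing a scaling factor that depends on the input size. Lemma 4 follows their method. Its scaling factor $\Theta(1/N)$ and its budget, proportional to size times depth, have the same form as in their analysis of QuickSort. The difference is that our cost is the lost size, so an upper tail bound for the recursion yields a lower bound for the algorithm.

**Other lower bounds.** Damage carried by accepted mutations also underlies the lower bounds for monotone functions at large mutation rates [3]. Graph gadgets that control the probabilities of random improving moves appear in the simplex lower bounds of Friedmann, Hansen and Zwick [6], and separation of rates is used by Milatz [7]. Our use of multiplicities is in the same spirit.

## A Proof of Lemma 7

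All counts below are expectations over the period, summed over all modules. Put $D:=LK^{10}$. For any single edge, the numbers of additions and removals differ by at most one.

*The gates.* By Lemma 6(b), the edges $e_o$ are added at most $2D$ times, so they are removed at most $3D$ times. Let $I$ be the expected time integral of the sum of $A$ over the engaged modules. Lemma 6(c) gives $(2K/3)I\le3D$, so $I\le D$.

In a locked module, a step that removes $g$ must add $e_o$. In an engaged module, $g$ is removed at rate at most $3A$. The edges $g$ are therefore removed at most $2D+3I\le5D$ times and added at most $6D$ times.

*Leaving home.* Every removal of $p_0$ belongs to a non-improving exchange $(x,p_0)$. There are three cases.

- If $x=p_1$, the rate is at most $Q\ell R/m^2\le QK^{-18}$.
- If $x$ is one of the edges $g$ or $e_o$, there are at most $8D$ occurrences in total.
- Otherwise $x$ lies in the subgraph $H$ of some module. Its cycle passes through $s$, so that module is engaged and $x$ is counted in its $A$. These exchanges have rate at most $A\ell R/m^2\le A$ per module, and so they occur at most $I\le D$ times.

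By (2), $D\le2QK^{-30}$. Hence $p_0$ is removed $O(QK^{-18})$ times.

*Returning home.* Let $T_1$ be the expected time for which the token is $p_1$, and let $T_2$ be the expected time for which it lies in a module.

While the token is $p_1$, the exchange $(p_0,p_1)$ has rate at least $Q/3$. Thus $QT_1/3\le1+O(QK^{-18})$, which gives $T_1=O(K^{-18})$.

The edge $p_1$ is removed at rate at most $Q+QR^2/m^2\le2Q$, by Lemma 5 and (4). It is therefore added at most $1+2QT_1$ times. While the token lies in a module, the improving exchange $(p_1,g)$ has rate at least $2Q/3$. Thus $2QT_2/3\le1+2QT_1$, which gives $T_2=O(K^{-18})$. ∎

## B Proof of Lemma 12

If $X$ has $k+1$ components, at least $k$ single flips reduce their number. If $X$ is connected and has $k$ more edges than a tree, at least $k$ single flips remove an edge and keep it connected. So a spanning tree is reached after $O(m\log m)$ steps in expectation, and within $mK$ steps with probability $1-o(1)$.

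Fix a seed cycle $C$. Let $\mathcal E$ be the event that none of the first $mK$ mutations flips an edge of $C$ together with another seed edge. By (2),

$$\Pr[\overline{\mathcal E}]\le mK\cdot K\cdot NK/m^2=o(1).$$

Let $\pi$ be a permutation of the edges of $C$, and apply it to the initial point and to every mutation. This preserves the probability measure and the event $\mathcal E$. It also preserves the size and the number of components of every edge set, because $C$ meets the rest of $G$ in a single vertex.

On $\mathcal E$, the original run and the permuted run make the same acceptance decisions during the first $mK$ steps. A mutation that avoids $C$ changes the weight by the same amount in both runs. A mutation that meets $C$ flips exactly one seed edge. The sign of its weight change then depends only on whether this edge is added or removed, since it is heavier than all non-seed edges together.

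Condition on $\mathcal E$ and on reaching a spanning tree within $mK$ steps. By the symmetry just shown, the edge of $C$ missing from the first spanning tree is uniformly distributed. Hence $C$ is good at time $\sigma_0$ with probability at most $1/K+o(1)=o(1)$. By Markov's inequality, at least $N/2$ seed cycles are bad at time $\sigma_0$ with probability $1-o(1)$.

Each bad cycle is repaired at rate at most $1$. The probability of at least $N/4$ repairs during the next $K^{-5}$ time units is therefore at most $4K^{-5}=o(1)$. ∎
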